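\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}

\title{Pseudoarrangements of codimension two and finite projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which matroids are realised by the $2$-pseudoarrangements of Bj\"orner and Ziegler, the analogue in codimension two of arrangements of pseudospheres. All orientable matroids and all complex-representable matroids are realised in this way.

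We prove that the Fano plane is not, so that a binary matroid is realised if and only if it is regular. We also exclude every projective plane of order $3$ modulo $4$. The obstruction comes from the cohomology of a cyclic cover of the complement of a family of discs in the $4$-ball. By a different argument, we show that in any fixed codimension only finitely many finite projective planes are realised.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Folkman and Lawrence~\cite{FL} identifies oriented matroids with arrangements of pseudospheres, a topological version of real hyperplane arrangements. Many matroids do not come from such an arrangement, the first example being the Fano plane~\cite{BLV}. This paper concerns the corresponding question for the topological version of \emph{complex} hyperplane arrangements.

Let $M$ be a matroid on a set $E$, with rank function $r$, and let $c$ be a positive integer. A \emph{$c$-pseudorealisation} of $M$ is an oriented matroid on $E\times\{1,\dots,c\}$ in which $A\times\{1,\dots,c\}$ has rank $c\,r(A)$ for every $A\subset E$. We call $\{i\}\times\{1,\dots,c\}$ the \emph{block} of $i$. If $i$ is not a loop, the pseudospheres in its block intersect in a sphere $S_i\subset S^{c\,r(E)-1}$ of codimension $c$, and these spheres meet in the pattern prescribed by $M$. For $c=2$ this is a \emph{$2$-pseudoarrangement} in the sense of Bj\"orner and Ziegler~\cite{BZ}. These objects, under the name of $2$-matroids, are also the basis of Ziegler's theory of complex matroids~\cite{Z1}.

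Matroids with a $2$-pseudorealisation are plentiful. Taking real and imaginary parts produces one for every complex-representable matroid, and taking the direct sum of two copies of an orientation produces one for every orientable matroid, including those that are not representable over any field. The sign obstructions to orientability disappear, because exchanging two blocks is an even permutation. Moreover, if spheres are replaced by cell complexes with the homotopy type of spheres, then every matroid is realised: this is due to Swartz~\cite{Sw} in codimension one and to Engstr\"om~\cite{En} in every codimension.

Does every matroid have a $2$-pseudorealisation? To our knowledge this has not been decided. We show that the answer is negative.

\begin{thm}\label{t:fano}
The Fano plane has no $2$-pseudorealisation.
\end{thm}

\begin{cor}\label{c:binary}
A binary matroid has a $2$-pseudorealisation if and only if it is regular.
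\end{cor}

We view a finite projective plane as a matroid of rank $3$ on its set of lines. A $2$-pseudorealisation of a plane of order $q$ then assigns a $3$-sphere $S_\ell\subset S^5$ to each line and a circle to each point. Each $S_\ell$ contains $q+1$ of these circles, with pairwise linking numbers $\pm1$. We record these numbers in the \emph{linking matrix} of $\ell$, which has zeros on the diagonal. For a complex arrangement all the linking numbers can be taken to be $+1$.

\begin{thm}\label{t:odd}
Suppose that a projective plane of odd order $q$ has a $2$-pseudorealisation. Then $q\equiv 1\pmod 4$, and the square of the linking matrix of each line is $qI$. In particular, the linking numbers cannot all be $+1$.
\end{thm}

The closest earlier results concern line arrangements in $\mathbb{CP}^2$ whose lines are locally flat $2$-spheres. Ruberman and Starkston~\cite{RS} proved that the planes over finite fields cannot be realised there, and Aceto and Golla~\cite{AG} extended this to all finite projective planes. Both papers pass to a cyclic cover branched along a subarrangement, bound its Betti numbers by reduction modulo a prime as in~\cite{HS}, and compute its signature. Their theorems do not apply to $2$-pseudoarrangements. These carry no circle action, their intersections can have either sign, and their local links need not consist of Hopf fibres, even in the linear case~\cite{Z2}.

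To prove Theorems~\ref{t:fano} and~\ref{t:odd} we keep the cyclic cover but do without the signature. Cutting along half a pseudosphere turns the affine part of the plane into a family of discs in the $4$-ball. We consider a character of prime order $p\mid q$ that is ramified along two parallel classes. Reduction modulo $p$ produces $q$ independent twisted cohomology classes on the complement of the discs. A computation in the local links, which for odd $q$ uses only their antipodal symmetry, leaves room for just $q-1$.

The last result answers the same question in every codimension.

\begin{thm}\label{t:large}
For each $c$, only finitely many finite projective planes have a $c$-pseudorealisation.
\end{thm}

Here the argument is combinatorial, and adapts the same-type lemma of B\'ar\'any and Valtr~\cite{BV} to oriented matroids.

For $c=2$ we do not settle every plane. A finite number remain, each with no Fano subplane and with order either even or congruent to $1$ modulo $4$. The smallest is the plane of order $5$.

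\subsection*{Organisation}
Section~\ref{s:prelim} collects the facts we need about oriented matroids and describes the discs and links associated with a projective plane. Section~\ref{s:homogeneous} contains the cohomological obstruction and the proofs of Theorem~\ref{t:fano}, Corollary~\ref{c:binary} and Theorem~\ref{t:odd}. Theorem~\ref{t:large} is proved in Section~\ref{s:large}.

\section{Pseudoarrangements}\label{s:prelim}

For an oriented matroid $\cN$ of rank $r$, let $\Sigma(\cN)$ be the order complex of its poset of non-zero covectors. We use three standard facts, for which we refer to~\cite[Chapters~4 and~5]{OM}.

\begin{itemize}
\item[(F1)] The complex $\Sigma(\cN)$ is a PL sphere of dimension $r-1$, on which $X\mapsto -X$ acts freely. The covectors vanishing on a set $A$ span the subsphere $\Sigma(\cN/A)$. The subspheres given by single elements that are not loops form an arrangement of pseudospheres representing $\cN$.
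\item[(F2)] An essential arrangement of pseudospheres is determined up to homeomorphism by its oriented matroid. In particular, the pseudospheres of a basis are homeomorphic to the coordinate arrangement.
\item[(F3)] If $X$ is a cocircuit with zero set $Z$, then restriction to $Z$ identifies the link of the vertex $X$ in $\Sigma(\cN)$ with $\Sigma(\cN|Z)$.
\end{itemize}

From now until the end of Section~\ref{s:homogeneous}, $\cM$ is a $2$-pseudorealisation of a projective plane of order $q$. Fix a line $\infty$, with block $\{e,e'\}$. Its points are called \emph{directions}, and all other points and lines are called \emph{affine}. Every affine line has a direction and contains $q$ affine points, and every affine point lies on one line of each direction.

For a direction $a$, let $C_a\subset S_\infty$ be the corresponding circle. Let $B$ be the closed positive side of $e'$ in the $4$-sphere $\Sigma(\cM/e)$, so that $\del B=S_\infty$. For an affine line $\ell$, set $D_\ell=S_\ell\cap B$.

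\begin{lemma}\label{l:discs}
The sets $D_\ell$ have the following properties.
\begin{itemize}
\item[(i)] If $\ell$ has direction $a$, then $D_\ell$ is a properly embedded, locally flat disc in the $4$-ball $B$, with boundary $C_a$. Discs with the same direction have disjoint interiors.
\item[(ii)] If $\ell$ and $\ell'$ have different directions, then $(B,D_\ell,D_{\ell'})$ is homeomorphic to the unit ball of $\C^2$ with its two coordinate discs.
\item[(iii)] The discs of the lines through an affine point $x$ have a common interior point, which lies on no other disc. This point has a conical neighbourhood $B_x$, whose boundary meets the discs in circles $K_{\ell,x}$. Any two of the circles form a Hopf link, and there is a free PL involution of $\del B_x$ that preserves each of them.
\item[(iv)] Up to homeomorphism preserving the labels of the components, the link $L_x=\bigcup_{\ell\ni x}K_{\ell,x}\subset\del B_x$ does not depend on the choice of the line $\infty\not\ni x$. If $q=2$, it consists of three Hopf fibres.
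\end{itemize}
\end{lemma}

\begin{proof}
If $\ell$ and $\ell'$ have different directions, their blocks together with $e'$ form a basis of $\cM/e$. By (F2) this gives (ii) and the first half of (i). If they both have direction $a$, then $S_\ell\cap S_{\ell'}=C_a\subset\del B$.

Let $A$ be the union of the blocks of the lines through $x$. It has rank $4$ in $\cM$, and adding any other block raises the rank to $6$. Hence the covectors of $\cM/e$ that vanish on $A$ give two opposite vertices, which lie on no $S_\ell$ with $\ell\not\ni x$. In particular they avoid $\del B$, and exactly one of them is in $B$. By (F3) its link is the sphere of an oriented matroid of rank $4$, in which any two blocks of $A$ form a basis. Now (iii) follows from (F1) and (F2).

Since $e$ is not in the closure of $A$, we have $(\cM/e)|A=\cM|A$, and the first half of (iv) follows from (F2). If $q=2$, then $\cM|A$ has six elements. Its dual has rank $2$, so it is realisable, and $L_x$ is the link of three pairwise transverse planes in $\R^4$. A linear map takes these planes to $\C\times0$, $0\times\C$ and the diagonal of $\C^2$.
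\end{proof}

We take the balls $B_x$ pairwise disjoint. Orient $B$ and the circles $C_a$, and let $\eps_{ab}=\lk(C_a,C_b)\in\{\pm1\}$. Orient each disc of direction $a$ so that its boundary is $C_a$, and orient $K_{\ell,x}$ as the boundary of $D_\ell\cap B_x$. If $\ell$ and $\ell'$ have directions $a\ne b$ and meet at $x$, then
\begin{equation}\label{e:linking}
\lk(K_{\ell,x},K_{\ell',x})=D_\ell\cdot D_{\ell'}=\eps_{ab}.
\end{equation}

The \emph{sign} of three components of one of these links is the product of their three linking numbers. It does not depend on how the components are oriented, and reversing the orientation of the ambient sphere changes all signs at once. We say that a pair of directions $\{a,b\}$ is \emph{homogeneous} if all triples of directions containing it have the same sign.

\begin{lemma}\label{l:conference}
If there is no homogeneous pair, then the square of the linking matrix of $\infty$ is $qI$, and $q\equiv1\pmod4$.
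\end{lemma}

\begin{proof}
Let $m$ be any line and $x$ a point not on $m$. Joining to $x$ is a bijection from the points of $m$ to the lines through $x$. By~\eqref{e:linking}, applied with $m$ in place of $\infty$, and by Lemma~\ref{l:discs}(iv), this bijection either preserves the signs of all triples or reverses them all. The same is therefore true of every projectivity of $\infty$, that is, of every composition of perspectivities that starts and ends on $\infty$. In any projective plane, the projectivities of a line act $3$-transitively on its points~\cite{De}.

Given $a\ne b$, choose $d$ and $d'$ such that $\{a,b,d\}$ and $\{a,b,d'\}$ have opposite signs. A projectivity that fixes $a$ and $b$ and sends $d$ to $d'$ reverses all signs. Thus exactly half of the triples containing $\{a,b\}$ are positive, which means that $\sum_{d\ne a,b}\eps_{ad}\eps_{db}=0$. This proves the first claim and shows that $q$ is odd.

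Now fix $a$ and orient the other circles so that $\eps_{ad}=1$ for all $d\neq a$. The pairs with linking number $+1$ form a regular graph of degree $(q-1)/2$ on the other $q$ directions. As $q$ is odd, this degree is even.
\end{proof}

\section{Homogeneous pairs}\label{s:homogeneous}

Our results in codimension two all follow from one statement.

\begin{thm}\label{t:homogeneous}
If $q=2$, or if $q$ is odd, then there is no homogeneous pair.
\end{thm}

We first deduce the results announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{t:fano}]
When $q=2$ there is only one triple of directions, so every pair would be homogeneous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:binary}]
Regular matroids are orientable, so they have $2$-pseudorealisations. Conversely, the formulae for the rank function of a minor and of a dual show that deleting a block, contracting a block, or dualising turns a $2$-pseudorealisation of $M$ into one of the corresponding minor or of the dual of $M$. By Theorem~\ref{t:fano}, a matroid with a $2$-pseudorealisation has neither the Fano matroid nor its dual as a minor. A binary matroid with this property is regular, by Tutte's theorem~\cite{Tu}.
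\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:odd}]
Apply Theorem~\ref{t:homogeneous} and Lemma~\ref{l:conference} with each line in the role of $\infty$.
\end{proof}

For the rest of the section, suppose that $\{P,Q\}$ is a homogeneous pair. Affine lines of direction $P$ are \emph{horizontal}, and those of direction $Q$ are \emph{vertical}. The other $q-1$ directions, and their $q(q-1)$ affine lines, are \emph{oblique}. Orient the circles so that $\eps_{Pa}=1$ for every oblique $a$. By homogeneity $\eps_{Qa}$ is then independent of $a$, and after possibly reversing $C_Q$ we have
\begin{equation}\label{e:normal}
\eps_{Pa}=\eps_{Qa}=1\quad\text{for every oblique }a.
\end{equation}

Let $U$ be the complement in $B$ of the horizontal and vertical discs, and let $V\subset U$ be the complement of all the discs. Being complements of subcomplexes, both have the homotopy type of finite complexes. Let $\omega_\ell\in H^1(B\setminus D_\ell;\Z)$ be the linking number with $D_\ell$, and put
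\[
\omega=\sum_{h\text{ horizontal}}\omega_h-\sum_{v\text{ vertical}}\omega_v\in H^1(U;\Z).
\]
Choose a prime $p$ dividing $q$ and a primitive $p$-th root of unity $\zeta$, and let $F=\Q(\zeta)$. Define a character of $\pi_1(U)$ by $\chi(g)=\zeta^{\omega(g)}$. For a ring $R$ with $\Z[\zeta]\subset R\subset F$, we write $R_\chi$ for the associated local system of rank one.

For an oblique direction $a$, let $Y_a$ be the intersection of $U$ with the union of the discs of direction $a$. It consists of $q$ punctured discs glued along $C_a$, so it is connected and its first homology is generated by the circles $K_{\ell,x}$ that it contains. By~\eqref{e:linking} and~\eqref{e:normal}, $\omega$ vanishes on these circles. We can therefore fix pairwise disjoint open neighbourhoods $N_a\subset U$ of the $Y_a$, and a trivialisation of $\Z[\zeta]_\chi$ on each of them.

Given $z\in H^1(V;F_\chi)$ and an oblique line $\ell$, the \emph{residue} $\rho_\ell(z)\in F$ is the value of $z$ on a positive meridian of $D_\ell$, computed in this trivialisation. Removing the boundary of a manifold does not change its cohomology, and in the interior of $U$ the punctured oblique discs are disjoint, closed, locally flat submanifolds. The Thom isomorphism thus gives an exact sequence
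\begin{equation}\label{e:gysin}
H^1(V;F_\chi)\xrightarrow{\ \rho\ }F^{q(q-1)}\longrightarrow H^2(U;F_\chi)\longrightarrow H^2(V;F_\chi).
\end{equation}
Let $\cR$ be the image of $\rho$. We will bound its dimension from below and from above.

The lower bound uses reduction modulo $p$, in the manner of the modular bounds of Papadima and Suciu~\cite{PS}. For $q=2$ it is a topological version of the jump in twisted cohomology that Cohen and Suciu found for the non-Fano arrangement~\cite{CS}.

\begin{lemma}\label{l:lower}
We have $\dim\cR\ge q$.
\end{lemma}

\begin{proof}
In the $4$-sphere $B/\del B$, the horizontal and vertical discs become a wedge of $2q$ two-spheres with $q^2$ pairs of points identified. By Alexander duality, the groups $H_k(U;\Z)$ are free of ranks $1$, $2q$, $q^2$ for $k=0,1,2$, and they vanish for $k\ge3$. The group $H_1(U;\Z)$ is generated by the meridians.

Let $R$ be the localisation of $\Z[\zeta]$ at the prime $\pi=\zeta-1$. It is a discrete valuation ring, and $R_\chi/\pi R_\chi$ is the constant system $\F_p$. Since $H^k(U;R_\chi)/\pi$ injects into $H^k(U;\F_p)$, Nakayama's lemma gives
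\begin{equation}\label{e:vanish}
H^k(U;R_\chi)=0\quad\text{for }k\ge3.
\end{equation}

Next we show that $H^1(U;F_\chi)=0$. Let $z\colon\pi_1(U)\to F$ be a crossed homomorphism. After subtracting a coboundary, we may assume that $z$ vanishes on one chosen meridian. Suppose that $z\ne0$. As $\pi_1(U)$ is finitely generated, we can rescale $z$ so that it takes values in $R$, but not only in $\pi R$. Its reduction is then a non-zero homomorphism $\eta\colon\pi_1(U)\to\F_p$. Every horizontal disc crosses every vertical one, and the crossing provides commuting meridians $\mu_h$ and $\mu_v$. They satisfy
\[
(\zeta-1)z(\mu_v)=(\zeta^{-1}-1)z(\mu_h),
\]
so that $\eta(\mu_v)=-\eta(\mu_h)$. Since $\eta$ vanishes on one meridian, it vanishes on all of them, a contradiction.

We also have $H^0(U;F_\chi)=0$, because $\chi$ is non-trivial. The Euler characteristic now gives
\[
\dim H^2(U;F_\chi)=1-2q+q^2=(q-1)^2.
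\]

Finally, let $T\subset V$ be the boundary of a thin tubular neighbourhood of $C_P$ in $\del B$. On $T$, all the classes $\omega_h$ restrict to $\lk(\cdot,C_P)$ and all the classes $\omega_v$ restrict to $\lk(\cdot,C_Q)$. Hence $\omega|_T$ is divisible by $q$, and $\chi$ is trivial on $T$. Moreover, $\omega_h\cup\omega_v$ evaluates to $\pm1$ on $T$. By~\eqref{e:vanish}, the reduction of this class modulo $p$ lifts to $H^2(U;R_\chi)$, and any lift restricts to a unit in $H^2(T;R)=R$. The last map in~\eqref{e:gysin} is therefore non-zero, and
\[
\dim\cR\ge q(q-1)-\big((q-1)^2-1\big)=q.\qedhere
\]
\end{proof}

For the upper bound, fix $z\in H^1(V;F_\chi)$ and write $\rho_\ell=\rho_\ell(z)$. Let $a$ be an oblique direction. On $N_a\setminus Y_a$, where the coefficients are constant, consider the class
\[
z-\sum_{\ell\text{ of direction }a}\rho_\ell\,\omega_\ell.
\]
All its residues vanish, so by the analogue of~\eqref{e:gysin} it extends to a class $z_a\in H^1(N_a;F)$. Each disc $D_\ell$ of direction $a$, with the balls $B_x$ removed, is a homology in $N_a$ between $C_a$ and the sum of its circles $K_{\ell,x}$. It follows that
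\begin{equation}\label{e:sum}
\sum_{x\in\ell\text{ affine}}z_a(K_{\ell,x})=z_a(C_a)\quad\text{for every }\ell\text{ of direction }a.
\end{equation}
The right-hand side does not depend on $\ell$. The next lemma computes the $q$ terms on the left. Write $\cO=\Z[\zeta,1/p]$.

\begin{lemma}\label{l:local}
Let $\ell$ be an oblique line of direction $a$, and $x$ an affine point on $\ell$.
\begin{itemize}
\item[(i)] If $q=2$, then $z_a(K_{\ell,x})=-\eps_{PQ}\,\rho_\ell$.
\item[(ii)] If $p$ is odd and all the residues of $z$ lie in $\cO$, then $z_a(K_{\ell,x})\in\rho_\ell+2\cO$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $K=K_{\ell,x}$, and let $\lambda\subset\del B_x$ be a nearby longitude of $K$, with any framing and oriented like $K$. The other discs of direction $a$ miss $B_x$, so
\begin{equation}\label{e:longitude}
z_a(K)=z_a(\lambda)=z(\lambda)-\lk(\lambda,K)\,\rho_\ell.
\end{equation}

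(i) By Lemma~\ref{l:discs}(iv), the link $L_x$ consists of three fibres of a Hopf fibration. Take for $\lambda$ a fourth fibre. Two coherently oriented fibres have linking number equal to the sign of the triple $L_x$, which is $\eps_{PQ}$ by~\eqref{e:linking} and~\eqref{e:normal}. The loop $\lambda$ is central in $\pi_1(\del B_x\setminus L_x)$, and $\chi(\lambda)=1$. If $\mu$ is a meridian of the horizontal component, any crossed homomorphism representing $z$ satisfies
\[
(\chi(\mu)-1)z(\lambda)=(\chi(\lambda)-1)z(\mu)=0.
\]
So $z(\lambda)=0$, and the claim follows from~\eqref{e:longitude}.

(ii) Let $\alpha$ be the involution of Lemma~\ref{l:discs}(iii), and denote quotients by $\alpha$ with a bar. Having no fixed points, $\alpha$ preserves the orientation of $\del B_x$ and of each component of $L_x$, and so it preserves linking numbers.

The space $W=\del B_x\cap U$ is the complement of a Hopf link, so it is homotopy equivalent to a torus. Since $\zeta-1$ is a unit of $\cO$, we have $H^*(W;\cO_\chi)=0$. The class $\omega|_W$ is invariant under $\alpha$ and $p$ is odd, so by transfer its reduction modulo $p$ is pulled back from a class $\bar\omega\in H^1(\overline W;\F_p)$. Thus $\cO_\chi$ descends to $\overline W$, and the Cartan--Leray spectral sequence gives $H^*(\overline W;\cO_\chi)=0$.

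Each oblique component $K'$ of $L_x$ is a connected double cover of $\overline{K'}$. Hence $2\bar\omega(\overline{K'})=0$, and the local system is trivial along $\overline{K'}$. By the analogue of~\eqref{e:gysin} and the two vanishing statements, both residue maps
\[
H^1(\overline W\setminus\overline{L_x};\cO_\chi)\longrightarrow\cO^{q-1},\qquad
H^1(W\setminus L_x;\cO_\chi)\longrightarrow\cO^{q-1}
\]
are isomorphisms. They commute with pull-back, and the same statements hold over $F$. As the residues of $z$ lie in $\cO$, the restriction of $z$ to $W\setminus L_x$ is pulled back from a class $\bar z$ with coefficients in $\cO_\chi$.

Take for $\lambda$ the preimage of a longitude $\bar\lambda$ of $\overline K$. Then $z(\lambda)=2\bar z(\bar\lambda)\in2\cO$. The curve $\overline K$ generates $H_1(\overline{\del B_x};\Z)=\Z/2\Z$, because its preimage is connected. Since the linking form is non-degenerate, $\lk(\bar\lambda,\overline K)\in\frac12+\Z$. Therefore $\lk(\lambda,K)=2\lk(\bar\lambda,\overline K)$ is odd, and we conclude by~\eqref{e:longitude}.
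\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:homogeneous}]
Suppose first that $q=2$. There is one oblique direction, with two lines. By~\eqref{e:sum} and Lemma~\ref{l:local}(i), every class $z$ has the same residue along both. So $\dim\cR\le1$, contradicting Lemma~\ref{l:lower}.

Now suppose that $q$, and hence $p$, is odd. Let $\Lambda=\cR\cap\cO^{q(q-1)}$, and let $z$ be a class whose vector of residues lies in $\Lambda$. By~\eqref{e:sum} and Lemma~\ref{l:local}(ii),
\[
z_a(C_a)\equiv q\rho_\ell\equiv\rho_\ell\pmod{2\cO}
\]
for every oblique line $\ell$ of direction $a$. Modulo $2$, the residue $\rho_\ell$ thus depends only on the direction of $\ell$.

Let $\mathfrak p$ be a prime ideal of $\cO$ containing $2$. We have shown that the image of $\Lambda$ in $(\cO/\mathfrak p)^{q(q-1)}$ has dimension at most $q-1$. On the other hand, $\cO$ is a Dedekind domain and $\cO^{q(q-1)}/\Lambda$ is torsion-free, so $\Lambda$ is a direct summand and its image has dimension $\dim\cR$. This again contradicts Lemma~\ref{l:lower}.
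\end{proof}

\section{Arbitrary codimension}\label{s:large}

We der} % placeholder removed below
```

The last section of that listing was cut off. Here is the complete paper.

```latex
\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}

\title{Pseudoarrangements of codimension two and finite projective planes}
\date{}

\begin{document}

\begin{abstract}
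We study which matroids are realised by the $2$-pseudoarrangements of Bj\"orner and Ziegler, the analogue in codimension two of arrangements of pseudospheres. All orientable matroids and all complex-representable matroids are realised in this way.

We prove that the Fano plane is not, so that a binary matroid is realised if and only if it is regular. We also exclude every projective plane of order $3$ modulo $4$. The obstruction comes from the cohomology of a cyclic cover of the complement of a family of discs in the $4$-ball. By a different argument, we show that in any fixed codimension only finitely many finite projective planes are realised.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Folkman and Lawrence~\cite{FL} identifies oriented matroids with arrangements of pseudospheres, a topological version of real hyperplane arrangements. Many matroids do not come from such an arrangement, the first example being the Fano plane~\cite{BLV}. This paper concerns the corresponding question for the topological version of \emph{complex} hyperplane arrangements.

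Let $M$ be a matroid on a set $E$, with rank function $r$, and let $c$ be a positive integer. A \emph{$c$-pseudorealisation} of $M$ is an oriented matroid on $E\times\{1,\dots,c\}$ in which $A\times\{1,\dots,c\}$ has rank $c\,r(A)$ for every $A\subset E$. We call $\{i\}\times\{1,\dots,c\}$ the \emph{block} of $i$. If $i$ is not a loop, the pseudospheres in its block intersect in a sphere $S_i\subset S^{c\,r(E)-1}$ of codimension $c$, and these spheres meet in the pattern prescribed by $M$. For $c=2$ this is a \emph{$2$-pseudoarrangement} in the sense of Bj\"orner and Ziegler~\cite{BZ}. These objects, under the name of $2$-matroids, are also the basis of Ziegler's theory of complex matroids~\cite{Z1}.

Matroids with a $2$-pseudorealisation are plentiful. Taking real and imaginary parts produces one for every complex-representable matroid. Taking the direct sum of two copies of an orientation produces one for every orientable matroid, including those that are not representable over any field. The sign obstructions to orientability disappear, because exchanging two blocks is an even permutation. Moreover, if spheres are replaced by cell complexes with the homotopy type of spheres, then every matroid is realised: this is due to Swartz~\cite{Sw} in codimension one and to Engstr\"om~\cite{En} in every codimension.

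Does every matroid have a $2$-pseudorealisation? To our knowledge this has not been decided. We show that the answer is negative.

\begin{thm}\label{t:fano}
The Fano plane has no $2$-pseudorealisation.
\end{thm}

\begin{cor}\label{c:binary}
A binary matroid has a $2$-pseudorealisation if and only if it is regular.
\end{cor}

We view a finite projective plane as a matroid of rank $3$ on its set of lines. A $2$-pseudorealisation of a plane of order $q$ then assigns a $3$-sphere $S_\ell\subset S^5$ to each line and a circle to each point. Each $S_\ell$ contains $q+1$ of these circles, with pairwise linking numbers $\pm1$. We record these numbers in the \emph{linking matrix} of $\ell$, which has zeros on the diagonal. For a complex arrangement all the linking numbers can be taken to be $+1$.

\begin{thm}\label{t:odd}
Suppose that a projective plane of odd order $q$ has a $2$-pseudorealisation. Then $q\equiv 1\pmod 4$, and the square of the linking matrix of each line is $qI$. In particular, the linking numbers cannot all be $+1$.
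\end{thm}

The closest earlier results concern line arrangements in $\mathbb{CP}^2$ whose lines are locally flat $2$-spheres. Ruberman and Starkston~\cite{RS} proved that the planes over finite fields cannot be realised there, and Aceto and Golla~\cite{AG} extended this to all finite projective planes. Both papers pass to a cyclic cover branched along a subarrangement, bound its Betti numbers by reduction modulo a prime as in~\cite{HS}, and compute its signature. Their theorems do not apply directly to $2$-pseudoarrangements. These carry no circle action, their intersections can have either sign, and their local links need not consist of Hopf fibres, even in the linear case~\cite{Z2}.

To prove Theorems~\ref{t:fano} and~\ref{t:odd} we use the cyclic cover but not the signature. Cutting along half a pseudosphere turns the affine part of the plane into a family of discs in the $4$-ball. We consider a character of prime order $p\mid q$ that is ramified along two parallel classes. Reduction modulo $p$ produces $q$ twisted cohomology classes on the complement of the discs, with independent residues. A computation in the local links, which for odd $q$ relies on their antipodal symmetry, leaves room for only $q-1$.

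The last result answers the same question in every codimension.

\begin{thm}\label{t:large}
For each $c$, only finitely many finite projective planes have a $c$-pseudorealisation.
\end{thm}

Here the argument is combinatorial, and adapts the same-type lemma of B\'ar\'any and Valtr~\cite{BV} to oriented matroids.

For $c=2$ we do not settle every plane. A finite number remain, each with no Fano subplane and with order either even or congruent to $1$ modulo $4$. The smallest is the plane of order $5$.

\subsection*{Organisation}
Section~\ref{s:prelim} collects the facts we need about oriented matroids and describes the discs and links associated with a projective plane. Section~\ref{s:homogeneous} contains the cohomological obstruction and the proofs of Theorem~\ref{t:fano}, Corollary~\ref{c:binary} and Theorem~\ref{t:odd}. Theorem~\ref{t:large} is proved in Section~\ref{s:large}.

\section{Pseudoarrangements}\label{s:prelim}

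For an oriented matroid $\cN$ of rank $r$, let $\Sigma(\cN)$ be the order complex of its poset of non-zero covectors. We use three standard facts, for which we refer to~\cite[Chapters~4 and~5]{OM}.

\begin{itemize}
\item[(F1)] The complex $\Sigma(\cN)$ is a PL sphere of dimension $r-1$, on which $X\mapsto -X$ acts freely. The covectors vanishing on a set $A$ span the subsphere $\Sigma(\cN/A)$. The subspheres given by single elements that are not loops form an arrangement of pseudospheres representing $\cN$.
\item[(F2)] An essential arrangement of pseudospheres is determined up to homeomorphism by its oriented matroid. In particular, the pseudospheres of a basis are homeomorphic to the coordinate arrangement.
\item[(F3)] If $X$ is a cocircuit with zero set $Z$, then restriction to $Z$ identifies the link of the vertex $X$ in $\Sigma(\cN)$ with $\Sigma(\cN|Z)$.
\end{itemize}

From now until the end of Section~\ref{s:homogeneous}, $\cM$ is a $2$-pseudorealisation of a projective plane of order $q$. Fix a line $\infty$, with block $\{e,e'\}$. Its points are called \emph{directions}, and all other points and lines are called \emph{affine}. Every affine line has a direction and contains $q$ affine points, and every affine point lies on one line of each direction.

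For a direction $a$, let $C_a\subset S_\infty$ be the corresponding circle. Let $B$ be the closed positive side of $e'$ in the $4$-sphere $\Sigma(\cM/e)$, so that $\del B=S_\infty$. For an affine line $\ell$, set $D_\ell=S_\ell\cap B$.

\begin{lemma}\label{l:discs}
The sets $D_\ell$ have the following properties.
\begin{itemize}
\item[(i)] If $\ell$ has direction $a$, then $D_\ell$ is a properly embedded, locally flat disc in the $4$-ball $B$, with boundary $C_a$. Discs with the same direction have disjoint interiors.
\item[(ii)] If $\ell$ and $\ell'$ have different directions, then $(B,D_\ell,D_{\ell'})$ is homeomorphic to the unit ball of $\C^2$ with its two coordinate discs.
\item[(iii)] The discs of the lines through an affine point $x$ have a common interior point, which lies on no other disc. This point has a conical neighbourhood $B_x$, whose boundary meets the discs in circles $K_{\ell,x}$. Any two of the circles form a Hopf link, and there is a free PL involution of $\del B_x$ that preserves each of them.
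\item[(iv)] Up to homeomorphism preserving the labels of the components, the link $L_x=\bigcup_{\ell\ni x}K_{\ell,x}\subset\del B_x$ does not depend on the choice of the line $\infty\not\ni x$. If $q=2$, it consists of three Hopf fibres.
\end{itemize}
\end{lemma}

\begin{proof}
If $\ell$ and $\ell'$ have different directions, their blocks together with $e'$ form a basis of $\cM/e$. By (F2) this gives (ii) and the first half of (i). If they both have direction $a$, then $S_\ell\cap S_{\ell'}=C_a\subset\del B$.

Let $A$ be the union of the blocks of the lines through $x$. It has rank $4$ in $\cM$, and adding any other block raises the rank to $6$. Hence the covectors of $\cM/e$ that vanish on $A$ give two opposite vertices, which lie on no $S_\ell$ with $\ell\not\ni x$. In particular they avoid $\del B$, and exactly one of them is in $B$. By (F3) its link is the sphere of an oriented matroid of rank $4$, in which any two blocks of $A$ form a basis. Now (iii) follows from (F1) and (F2).

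Since $e$ is not in the closure of $A$, we have $(\cM/e)|A=\cM|A$, and the first half of (iv) follows from (F2). If $q=2$, then $\cM|A$ has six elements. Its dual has rank $2$, so it is realisable, and $L_x$ is the link of three pairwise transverse planes in $\R^4$. A linear map takes these planes to $\C\times0$, $0\times\C$ and the diagonal of $\C^2$.
\end{proof}

We take the balls $B_x$ pairwise disjoint. Orient $B$ and the circles $C_a$, and let $\eps_{ab}=\lk(C_a,C_b)\in\{\pm1\}$. Orient each disc of direction $a$ so that its boundary is $C_a$, and orient $K_{\ell,x}$ as the boundary of $D_\ell\cap B_x$. If $\ell$ and $\ell'$ have directions $a\ne b$ and meet at $x$, then
\begin{equation}\label{e:linking}
\lk(K_{\ell,x},K_{\ell',x})=D_\ell\cdot D_{\ell'}=\eps_{ab}.
\end{equation}

The \emph{sign} of three components of one of these links is the product of their three linking numbers. It does not depend on how the components are oriented, and reversing the orientation of the ambient sphere changes all signs at once. We say that a pair of directions $\{a,b\}$ is \emph{homogeneous} if all triples of directions containing it have the same sign.

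\begin{lemma}\label{l:conference}
If there is no homogeneous pair, then the square of the linking matrix of $\infty$ is $qI$, and $q\equiv1\pmod4$.
\end{lemma}

\begin{proof}
Let $m$ be any line and $x$ a point not on $m$. Joining to $x$ is a bijection from the points of $m$ to the lines through $x$. By~\eqref{e:linking}, applied with $m$ in place of $\infty$, and by Lemma~\ref{l:discs}(iv), this bijection either preserves the signs of all triples or reverses them all. The same is therefore true of every projectivity of $\infty$, that is, of every composition of perspectivities that starts and ends on $\infty$. In any projective plane, the projectivities of a line act $3$-transitively on its points~\cite{De}.

Given $a\ne b$, choose $d$ and $d'$ such that $\{a,b,d\}$ and $\{a,b,d'\}$ have opposite signs. A projectivity that fixes $a$ and $b$ and sends $d$ to $d'$ reverses all signs. Thus exactly half of the triples containing $\{a,b\}$ are positive, which means that $\sum_{d\ne a,b}\eps_{ad}\eps_{db}=0$. This proves the first claim and shows that $q$ is odd.

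Now fix $a$ and orient the other circles so that $\eps_{ad}=1$ for all $d\neq a$. The pairs with linking number $+1$ form a regular graph of degree $(q-1)/2$ on the other $q$ directions. As $q$ is odd, this degree is even.
\end{proof}

\section{Homogeneous pairs}\label{s:homogeneous}

Our results in codimension two all follow from one statement.

\begin{thm}\label{t:homogeneous}
If $q=2$, or if $q$ is odd, then there is no homogeneous pair.
\end{thm}

We first deduce the results announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{t:fano}]
When $q=2$ there is only one triple of directions, so every pair would be homogeneous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:binary}]
Regular matroids are orientable, so they have $2$-pseudorealisations. Conversely, the formulae for the rank function of a minor and of a dual show that deleting a block, contracting a block, or dualising turns a $2$-pseudorealisation of $M$ into one of the corresponding minor or of the dual of $M$. By Theorem~\ref{t:fano}, a matroid with a $2$-pseudorealisation has neither the Fano matroid nor its dual as a minor. A binary matroid with this property is regular, by Tutte's theorem~\cite{Tu}.
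\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:odd}]
Apply Theorem~\ref{t:homogeneous} and Lemma~\ref{l:conference} with each line in the role of $\infty$.
\end{proof}

For the rest of the section, suppose that $\{P,Q\}$ is a homogeneous pair. Affine lines of direction $P$ are \emph{horizontal}, and those of direction $Q$ are \emph{vertical}. The other $q-1$ directions, and their $q(q-1)$ affine lines, are \emph{oblique}. Orient the circles so that $\eps_{Pa}=1$ for every oblique $a$. By homogeneity $\eps_{Qa}$ is then independent of $a$, and after possibly reversing $C_Q$ we have
\begin{equation}\label{e:normal}
\eps_{Pa}=\eps_{Qa}=1\quad\text{for every oblique }a.
\end{equation}

Let $U$ be the complement in $B$ of the horizontal and vertical discs, and let $V\subset U$ be the complement of all the discs. Being complements of subcomplexes, both have the homotopy type of finite complexes. Let $\omega_\ell\in H^1(B\setminus D_\ell;\Z)$ be the linking number with $D_\ell$, and put
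\[
\omega=\sum_{h\text{ horizontal}}\omega_h-\sum_{v\text{ vertical}}\omega_v\in H^1(U;\Z).
\]
Choose a prime $p$ dividing $q$ and a primitive $p$-th root of unity $\zeta$, and let $F=\Q(\zeta)$. Define a character of $\pi_1(U)$ by $\chi(g)=\zeta^{\omega(g)}$. For a ring $R$ with $\Z[\zeta]\subset R\subset F$, we write $R_\chi$ for the associated local system of rank one.

For an oblique direction $a$, let $Y_a$ be the intersection of $U$ with the union of the discs of direction $a$. It consists of $q$ punctured discs glued along $C_a$, so it is connected and its first homology is generated by the circles $K_{\ell,x}$ that it contains. By~\eqref{e:linking} and~\eqref{e:normal}, $\omega$ vanishes on these circles. We can therefore fix pairwise disjoint open neighbourhoods $N_a\subset U$ of the $Y_a$, and a trivialisation of $\Z[\zeta]_\chi$ on each of them.

Given $z\in H^1(V;F_\chi)$ and an oblique line $\ell$, the \emph{residue} $\rho_\ell(z)\in F$ is the value of $z$ on a positive meridian of $D_\ell$, computed in this trivialisation. Removing the boundary of a manifold does not change its cohomology, and in the interior of $U$ the punctured oblique discs are disjoint, properly embedded, locally flat surfaces. The Thom isomorphism thus gives an exact sequence
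\begin{equation}\label{e:gysin}
H^1(V;F_\chi)\xrightarrow{\ \rho\ }F^{q(q-1)}\longrightarrow H^2(U;F_\chi)\longrightarrow H^2(V;F_\chi).
\end{equation}
Let $\cR$ be the image of $\rho$. We will bound its dimension from below and from above.

The lower bound uses reduction modulo $p$, in the manner of the modular bounds of Papadima and Suciu~\cite{PS}. For $q=2$ it is a topological version of the jump in twisted cohomology that Cohen and Suciu found for the non-Fano arrangement~\cite{CS}.

\begin{lemma}\label{l:lower}
We have $\dim\cR\ge q$.
\end{lemma}

\begin{proof}
In the $4$-sphere $B/\del B$, the horizontal and vertical discs become a wedge of $2q$ two-spheres with $q^2$ pairs of points identified. By Alexander duality, the groups $H_k(U;\Z)$ are free of ranks $1$, $2q$, $q^2$ for $k=0,1,2$, and they vanish for $k\ge3$. The group $H_1(U;\Z)$ is generated by the meridians.

Let $R$ be the localisation of $\Z[\zeta]$ at the prime $\varpi=\zeta-1$. It is a discrete valuation ring, and $R_\chi/\varpi R_\chi$ is the constant system $\F_p$. Since $H^k(U;R_\chi)/\varpi$ injects into $H^k(U;\F_p)$, Nakayama's lemma gives
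\begin{equation}\label{e:vanish}
H^k(U;R_\chi)=0\quad\text{for }k\ge3.
\end{equation}

Next we show that $H^1(U;F_\chi)=0$. Let $z\colon\pi_1(U)\to F$ be a crossed homomorphism. After subtracting a coboundary, we may assume that $z$ vanishes on one chosen meridian. Suppose that $z\ne0$. As $\pi_1(U)$ is finitely generated, we can rescale $z$ so that it takes values in $R$, but not only in $\varpi R$. Its reduction is then a non-zero homomorphism $\eta\colon\pi_1(U)\to\F_p$. Every horizontal disc crosses every vertical one, and the crossing provides commuting meridians $\mu_h$ and $\mu_v$. They satisfy
\[
(\zeta-1)z(\mu_v)=(\zeta^{-1}-1)z(\mu_h),
\]
so that $\eta(\mu_v)=-\eta(\mu_h)$. Since $\eta$ vanishes on one meridian, it vanishes on all of them, a contradiction.

We also have $H^0(U;F_\chi)=0$, because $\chi$ is non-trivial. The Euler characteristic now gives
\[
\dim H^2(U;F_\chi)=1-2q+q^2=(q-1)^2.
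\]

Finally, let $T\subset V$ be the boundary of a thin tubular neighbourhood of $C_P$ in $\del B$. On $T$, all the classes $\omega_h$ restrict to $\lk(\cdot,C_P)$ and all the classes $\omega_v$ restrict to $\lk(\cdot,C_Q)$. Hence $\omega|_T$ is divisible by $q$, and $\chi$ is trivial on $T$. Moreover, $\omega_h\cup\omega_v$ evaluates to $\pm1$ on $T$. By~\eqref{e:vanish}, the reduction of this class modulo $p$ lifts to $H^2(U;R_\chi)$, and any lift restricts to a unit in $H^2(T;R)=R$. The last map in~\eqref{e:gysin} is therefore non-zero, and
\[
\dim\cR\ge q(q-1)-\big((q-1)^2-1\big)=q.\qedhere
\]
\end{proof}

For the upper bound, fix $z\in H^1(V;F_\chi)$ and write $\rho_\ell=\rho_\ell(z)$. Let $a$ be an oblique direction. On $N_a\setminus Y_a$, where the coefficients are constant, consider the class
\[
z-\sum_{\ell\text{ of direction }a}\rho_\ell\,\omega_\ell.
\]
All its residues vanish, so by the analogue of~\eqref{e:gysin} it extends to a class $z_a\in H^1(N_a;F)$. Each disc $D_\ell$ of direction $a$, with the interiors of the balls $B_x$ removed, is a homology in $N_a$ between $C_a$ and the sum of its circles $K_{\ell,x}$. It follows that
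\begin{equation}\label{e:sum}
\sum_{x\in\ell\text{ affine}}z_a(K_{\ell,x})=z_a(C_a)\quad\text{for every }\ell\text{ of direction }a.
\end{equation}
The right-hand side does not depend on $\ell$. The next lemma computes the $q$ terms on the left. Write $\cO=\Z[\zeta,1/p]$.

\begin{lemma}\label{l:local}
Let $\ell$ be an oblique line of direction $a$, and $x$ an affine point on $\ell$.
\begin{itemize}
\item[(i)] If $q=2$, then $z_a(K_{\ell,x})=-\eps_{PQ}\,\rho_\ell$.
\item[(ii)] If $p$ is odd and all the residues of $z$ lie in $\cO$, then $z_a(K_{\ell,x})\in\rho_\ell+2\cO$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $K=K_{\ell,x}$, and let $\lambda\subset\del B_x$ be a nearby longitude of $K$, with any framing and oriented like $K$. The other discs of direction $a$ miss $B_x$, so
\begin{equation}\label{e:longitude}
z_a(K)=z_a(\lambda)=z(\lambda)-\lk(\lambda,K)\,\rho_\ell.
\end{equation}

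(i) By Lemma~\ref{l:discs}(iv), the link $L_x$ consists of three fibres of a Hopf fibration. Take for $\lambda$ a fourth fibre. Two coherently oriented fibres have linking number equal to the sign of the triple $L_x$, which is $\eps_{PQ}$ by~\eqref{e:linking} and~\eqref{e:normal}. The loop $\lambda$ is central in $\pi_1(\del B_x\setminus L_x)$, and $\chi(\lambda)=1$. If $\mu$ is a meridian of the horizontal component, any crossed homomorphism representing $z$ satisfies
\[
(\chi(\mu)-1)z(\lambda)=(\chi(\lambda)-1)z(\mu)=0.
\]
So $z(\lambda)=0$, and the claim follows from~\eqref{e:longitude}.

(ii) Let $\alpha$ be the involution of Lemma~\ref{l:discs}(iii), and denote quotients by $\alpha$ with a bar. Having no fixed points, $\alpha$ preserves the orientation of $\del B_x$ and of each component of $L_x$, and so it preserves linking numbers.

The space $W=\del B_x\cap U$ is the complement of a Hopf link, so it is homotopy equivalent to a torus. Since $\zeta-1$ is a unit of $\cO$, we have $H^*(W;\cO_\chi)=0$. The class $\omega|_W$ is invariant under $\alpha$ and $p$ is odd, so by transfer its reduction modulo $p$ is pulled back from a class $\bar\omega\in H^1(\overline W;\F_p)$. Thus $\cO_\chi$ descends to $\overline W$, and the Cartan--Leray spectral sequence gives $H^*(\overline W;\cO_\chi)=0$.

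Each oblique component $K'$ of $L_x$ is a connected double cover of $\overline{K'}$. Hence $2\bar\omega(\overline{K'})=0$, and the local system is trivial along $\overline{K'}$. By the analogue of~\eqref{e:gysin} and the two vanishing statements, both residue maps
\[
H^1(\overline W\setminus\overline{L_x};\cO_\chi)\longrightarrow\cO^{q-1},\qquad
H^1(W\setminus L_x;\cO_\chi)\longrightarrow\cO^{q-1}
\]
are isomorphisms. They commute with pull-back, and the same statements hold over $F$. As the residues of $z$ lie in $\cO$, the restriction of $z$ to $W\setminus L_x$ is pulled back from a class $\bar z$ with coefficients in $\cO_\chi$.

Take for $\lambda$ the preimage of a longitude $\bar\lambda$ of $\overline K$. Then $z(\lambda)=2\bar z(\bar\lambda)\in2\cO$. The curve $\overline K$ generates $H_1(\overline{\del B_x};\Z)=\Z/2\Z$, because its preimage is connected. Since the linking form is non-degenerate, $\lk(\bar\lambda,\overline K)\in\frac12+\Z$. Therefore $\lk(\lambda,K)=2\lk(\bar\lambda,\overline K)$ is odd, and we conclude by~\eqref{e:longitude}.
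\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:homogeneous}]
Suppose first that $q=2$. There is one oblique direction, with two lines. By~\eqref{e:sum} and Lemma~\ref{l:local}(i), every class $z$ has the same residue along both. So $\dim\cR\le1$, contradicting Lemma~\ref{l:lower}.

Now suppose that $q$, and hence $p$, is odd. Let $\Lambda=\cR\cap\cO^{q(q-1)}$, and let $z$ be a class whose vector of residues lies in $\Lambda$. By~\eqref{e:sum} and Lemma~\ref{l:local}(ii),
\[
z_a(C_a)\equiv q\rho_\ell\equiv\rho_\ell\pmod{2\cO}
\]
for every oblique line $\ell$ of direction $a$. Modulo $2$, the residue $\rho_\ell$ thus depends only on the direction of $\ell$.

Let $\mathfrak p$ be a prime ideal of $\cO$ containing $2$. We have shown that the image of $\Lambda$ in $(\cO/\mathfrak p)^{q(q-1)}$ has dimension at most $q-1$. On the other hand, $\cO$ is a Dedekind domain and $\cO^{q(q-1)}/\Lambda$ is torsion-free, so $\Lambda$ is a direct summand and its image has dimension $\dim\cR$. This again contradicts Lemma~\ref{l:lower}.
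\end{proof}

\section{Arbitrary codimension}\label{s:large}

Theorem~\ref{t:large} rests on the next lemma. For realisable oriented matroids it follows from~\cite{BV}, or from~\cite{APPRS}.

\begin{lemma}\label{l:constant}
For every $r\ge1$ there is $\delta>0$ with the following property. Let $\cN$ be a loopless oriented matroid of rank $r$, let $A$ be a non-empty set of elements, and let $(T_j)_{j\in J}$ be a finite family of topes. Then there are $A'\subset A$ and $J'\subset J$, with $|A'|\ge\delta|A|$ and $|J'|\ge\delta|J|$, such that $T_j$ is constant on $A'$ for every $j\in J'$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Let $\cM$ be a $c$-pseudorealisation of a plane of order $q$, and put $n=q^2+q+1$. Choose an element $e_\ell$ in the block of each line $\ell$. For a point $x$, let $X_x$ be a covector whose zero set is the closure of the blocks of the lines through $x$. This flat has rank $2c$, and adding any other block raises its rank by $c$. So $X_x(e_\ell)=0$ if and only if $x\in\ell$.

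Fix a tope $Y$, and consider the topes $T_x^\pm=X_x\circ(\pm Y)$. Then $x\in\ell$ if and only if $T_x^+(e_\ell)\ne T_x^-(e_\ell)$. Apply Lemma~\ref{l:constant} twice, with $r=3c$. We obtain at least $\delta^2n$ lines and at least $\delta^2n$ points, such that each of the points lies either on all of the lines or on none. For large $q$ there are at least two lines, so after discarding at most one point there are no incidences.

The second singular value of the incidence matrix of the plane is $\sqrt q$. Hence, if $s$ points and $t$ lines have no incidences, then $st\le qn^2/(q+1)^2$ (see~\cite{Ha}). It follows that $\delta^2n(\delta^2n-1)<n^2/q$, which bounds $q$ in terms of $c$.
\end{proof}

To prove Lemma~\ref{l:constant} we need a substitute for convexity. The statement below belongs to Todd's theory of complementarity in oriented matroids~\cite{To}, and it has a short direct proof.

\begin{lemma}\label{l:todd}
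Let $\cN$ be a uniform oriented matroid of rank $r\ge1$ on the elements $a_1,b_1,\dots,a_r,b_r$. Suppose that every circuit consisting of a pair $\{a_i,b_i\}$ and one element of each other pair has opposite signs on $a_i$ and $b_i$. Then every non-zero covector $X$ satisfies $X(a_i)=X(b_i)\ne0$ for some $i$.
\end{lemma}

\begin{proof}
For $r=1$ this is the orthogonality of circuits and covectors. Let $r\ge2$. If $X$ is a counterexample, then so is any cocircuit below $X$, and we may assume that $X$ has exactly $r-1$ zeros. By symmetry, suppose that $X(a_1)=0$. Contracting $a_1$ and deleting $b_1$ preserves the hypotheses, and $X$ restricts to a non-zero covector of this minor. This is a counterexample in rank $r-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:constant}]
Every oriented matroid is the image under a weak map of a uniform one of the same rank, and each tope of $\cN$ is a tope of the latter~\cite[Section~7.7]{OM}. So we may assume that $\cN$ is uniform. We may also assume that $|A|$ is large in terms of $r$, as otherwise $A'$ can be a single element. Split $A$ into $r$ parts $A_1,\dots,A_r$ of nearly equal size.

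Let $s\in\{+,-\}^r$. Define an odd map $\Sigma(\cN)\to\R^{r-1}$, linear on simplices, by sending a vertex $X$ to the vector with entries $\sum_{e\in A_i}X(e)$ for $i<r$. By the Borsuk--Ulam theorem it vanishes at a point of some simplex. Let $X$ be the smallest vertex of that simplex. If $X$ had the same non-zero sign on more than half of some $A_i$ with $i<r$, so would every vertex of the simplex, and the $i$-th entry could not vanish. As $X$ has fewer than $r$ zeros, it takes each sign on at least $|A_i|/2-r$ elements of $A_i$. After possibly replacing $X$ with $-X$, it also takes the sign $s_r$ on at least $|A_r|/2-r$ elements of $A_r$. Replace each $A_i$ with the subset on which $X$ has sign $s_i$.

Carry out this step for all $2^r$ vectors $s$ in turn. At the end each $A_i$ has at least $2^{-2^r}|A|/r-2r-1$ elements, and for every $s$ some covector has sign $s_i$ on the whole of $A_i$, for all $i$.

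We claim that every tope $T$ is constant on one of the $A_i$. If not, choose $a_i,b_i\in A_i$ with $T(a_i)=-T(b_i)$ for each $i$. A circuit as in Lemma~\ref{l:todd} with equal signs on $a_i$ and $b_i$ would agree on its entire support with one of the covectors just constructed, contrary to orthogonality. So Lemma~\ref{l:todd} applies to the restriction of $\cN$ to these $2r$ elements, and $T$ violates its conclusion. This proves the claim. Some $A_i$ therefore works for at least $|J|/r$ of the topes, and we take it to be $A'$.
\end{proof}

\end{document}
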